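# Integral Gabrielov bases and Seifert forms of cusp polynomials on crepant resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a cusp singularity with a diagonal symmetry group $G\subset \mathrm{SL}_3(\mathbb C)$, Ebeling and Takahashi constructed a rational basis of a relative homology group $H_3(Y,Z)$ and conjectured that it is an integral basis. We prove the conjecture, with an orientation convention that we show is necessary. More generally, we determine the integral homology, the Seifert form and the monodromy for every finite symmetry group in $\mathrm{SL}_3(\mathbb C)$, abelian or not, and for cusp polynomials on every Gorenstein toric threefold singularity. The result is always the numerical Grothendieck group of an orbifold curve, with its Euler form.

## 1. Introduction

### Known results

Let $f=x_1^{p_1}+x_2^{p_2}+x_3^{p_3}-cx_1x_2x_3$ with $\sum 1/p_i<1$. Gabrielov [Ga] found a basis of its Milnor lattice whose diagram, modulo the radical, is a star with three arms. Its identification with the Grothendieck group of an orbifold projective line is known, even at the level of categories [T, K].

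Let $G\subset\mathrm{SL}_3(\mathbb C)$ be a diagonal group preserving $f$. Let $Y$ be a crepant resolution of a Milnor ball modulo $G$, and let $Z\subset Y$ be the resolved quotient of the Milnor fibre. Ebeling and Takahashi [ET2, Theorem 12] constructed a basis $\widehat{\mathcal B}\cup\{\widehat\delta_0\}$ of $H_3(Y,Z;\mathbb Q)$ whose diagram displays the Gabrielov numbers of $(f,G)$ defined in [ET1]. They conjectured that it is a basis over $\mathbb Z$ [ET2, Conjecture 13].

Their later paper [ET3] studies the analogous lattice for invertible polynomials. It computes the rank and signature, gives further rational bases, and identifies the integral lattice in some cases that reduce to a hypersurface singularity. Related mirror theorems concern Frobenius manifolds [BT], Hodge numbers [GKR], and a Floer theory of trivalent graphs [AEK]. To my knowledge, the conjecture has remained open.

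### Setting

We treat two classes of pairs $(X,f)$. As in [ET2], $|c|$ is always sufficiently large.

**(Q) Quotients.** Here $f$ is as above, with arbitrary $p_i\ge1$, and $X=\mathbb C^3/G$ for any finite subgroup $G\subset \mathrm{SL}_3(\mathbb C)$ preserving $f$. Put $r=3$ and $\rho=\sum|x_i|^{2p_i}$.

**(T) Toric singularities.** Let $N\cong\mathbb Z^3$, let $m_0\in N^\vee$ be primitive, and let $\Delta\subset\{m_0=1\}$ be a convex lattice polygon. Let $\Delta_1,\dots,\Delta_r$ be its edges in cyclic order, with lattice lengths $n_1,\dots,n_r$. Let $X$ be the affine toric variety of the cone $\sigma$ over $\Delta$, and let $m_i\in N^\vee$ be the primitive inner normal of the facet over $\Delta_i$. Write $w=x^{m_0}$ and $z_i=x^{m_i}$. For arbitrary integers $\gamma_i\geq1$ put
$$f=\sum_{i=1}^r z_i^{\gamma_i}-cw,\qquad \rho=\sum_{i=1}^r|z_i|^{2\gamma_i}.$$

Diagonal quotients are the case where $\Delta$ is a triangle. If $K_i\subset G$ is the subgroup fixing $x_i$, then $w=x_1x_2x_3$, $z_i=x_i^{|G/K_i|}$, $n_i=|K_i|$ and $\gamma_i=p_i/|G/K_i|$.

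Let $h:\widetilde X\to X$ be any crepant resolution, toric in case (T). Put
$$Y=\{\rho\le r\}\subset\widetilde X,\qquad Z_\eta=Y\cap f^{-1}(\eta),\qquad Z=Z_1,\qquad \Lambda=H_3(Y,Z).$$
Homology is integral unless stated otherwise. In the situation of [ET2], this pair is equivalent to the one used there (Lemma 3). The group $\Lambda$ carries the intersection form $\langle\ ,\ \rangle$ of $Z$, the monodromy $M$, and a Seifert form $S$ with $S+S^{\mathsf T}=-\langle\ ,\ \rangle$ (see §3).

We attach to $(X,f)$ a *genus* $g$ and a list of *weights* $(\gamma_a)$. We write $\ell$ for the length of the list, counting weights equal to $1$.

* In case (T), $g$ is the number of interior lattice points of $\Delta$, and the list contains each $\gamma_i$ repeated $n_i$ times. For diagonal $G$, this gives the number $j_G$ of [ET2] and, after omitting the ones, the Gabrielov numbers.
* If $G$ is not diagonal, its diagonal subgroup $A$ has index $3$ (§6). The data of $A$ are a genus $g_A$ and $3n$ equal weights $\gamma$. The data of $G$ are
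$$\Big(\tfrac{g_A+2}3;\ \underbrace{\gamma,\dots,\gamma}_{n}\Big)\ \text{ if $3$ divides }|A|,\qquad \Big(\tfrac{g_A}3;\ \underbrace{\gamma,\dots,\gamma}_{n},3,3\Big)\ \text{ otherwise.}$$

### Results

We write $[\,\cdot\,]$ for $1$ if the enclosed condition holds and $0$ if not.

**Theorem A.** *In cases (Q) and (T) the following hold.*

1. *$H_k(Y,Z)\cong\mathbb Z^g$ for $k=2,4$, and $H_k(Y,Z)=0$ for $k\ne2,3,4$. The group $\Lambda$ is free and embeds in $H_2(Z)$.*

2. *There are classes $o,\delta,s_{a,j}\in\Lambda$, with $j\in\mathbb Z/\gamma_a$, such that $o$, $\delta$ and the $s_{a,j}$ with $1\le j<\gamma_a$ form a $\mathbb Z$-basis. They satisfy*
$$\sum_j s_{a,j}=\delta,\qquad Ms_{a,j}=s_{a,j+1},\tag{1}$$
$$\begin{gathered}S(o,o)=1-g,\qquad S(o,s_{a,j})=-[j=1],\\ S(s_{a,j},s_{b,k})=[a=b]\big([k=j]-[k=j+1]\big),\end{gathered}\tag{2}$$
$$S(s_{a,j},o)=[j=0],\qquad Mo=o+\sum_a s_{a,1}-(2g-2+\ell)\,\delta.\tag{3}$$
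*Thus $\delta$ lies in the radical of the intersection form. The other basis vectors form a star with centre $o$ of square $2g-2$ and arms $A_{\gamma_a-1}$.*

3. *In case (T), this star is realised by embedded surfaces in $Z$. The centre is a closed surface of genus $g$ and the other vertices are spheres. Adjacent surfaces meet transversally in one point, and non-adjacent ones are disjoint.*

**Theorem B.** *The Ebeling–Takahashi classes $\widehat{\mathcal B}\cup\{\widehat\delta_0\}$ form a $\mathbb Z$-basis of $H_3(Y,Z;\mathbb Z)$, provided that the chains of exceptional curves are numbered in the direction specified in §5. If $n_i\ge3$ and $\gamma_i\geq2$, the opposite direction along the $i$-th axis gives classes that are not integral.*

The direction is not specified in [ET2], because it does not matter over $\mathbb Q$.

**Corollary C.** *Let $\mathcal C$ be a smooth projective orbifold curve of genus $g$ with orbifold points of orders $\gamma_a$. Then $(\Lambda,S,M)$ is isomorphic to the numerical Grothendieck group of $\mathcal C$, with its Euler form and the automorphism $-\otimes\omega_{\mathcal C}$. The isomorphism class of $(\Lambda,S)$ determines $g$ and all weights greater than $1$.*

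In particular, the Gabrielov numbers have a geometric definition that involves no choice of basis and extends to non-abelian groups.

The proof degenerates $Z$ to the toric boundary, constructs explicit cycles, and shows that their Seifert matrix is unimodular. The central surface adapts the Lagrangian pairs of pants of Matessi [Ma] and Mikhalkin [Mi]. It lies over a trivalent graph of the kind used in [AEK]. For non-diagonal groups we use Ito's two-step resolution [I].

## 2. The fibration

In this section we are in case (T). The resolution is given by a triangulation of $\Delta$ into $2g-2+\ell$ unimodular triangles, where $\ell=\sum n_i$. Each triangle gives a chart $\mathbb C^3$ in which $w$ is the product of the three coordinates. Put $D=\{w=0\}$ and $Y_0=h^{-1}(0)=\{\rho=0\}$. At each point of $D$, all the $z_j$ vanish except possibly two consecutive ones.

The singular locus of $D$ is the union of the toric curves. The compact ones lie in $Y_0$. The others, which we call *legs*, are indexed by the $\ell$ unit segments $a$ of $\partial\Delta$. If $a\subset\Delta_i$, then $\gamma_a=\gamma_i$, and the triangle adjacent to $a$ has coordinates $(u,v,z)$ with
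$$z=z_i,\qquad w=uvz.$$
The leg is $\{u=v=0\}$, and every $z_j$ with $j\neq i$ vanishes on it.

An element $\nu\in N_{\mathbb C}$ defines a real vector field with $\nu(x^m)=m(\nu)x^m$. If $\operatorname{Re}\nu$ is interior to $\sigma$, then $\nu\rho>0$ outside $Y_0$. Hence $Y$ is a compact manifold with boundary, and $Y_0\subset Y\subset\widetilde X$ are homotopy equivalences.

Choose a smooth $\beta:[0,\infty)\to[0,1]$ that is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,\infty)$. For $\tau\in[0,1]$ put
$$P_\tau=\sum_i\big(1-\tau+\tau\beta(|z_i|)\big)z_i^{\gamma_i},\qquad f_\tau=P_\tau-cw.$$
Thus $f_0=f$. The numerical thresholds, here and in §4, play no role and could depend on $i$.

**Lemma 1.** *For large $|c|$ and all $\tau$:*

(a) *$f_\tau$ is a submersion at the points of $Y$ where $|f_\tau|=1$;*

(b) *$f_\tau|_{\partial Y}$ is a submersion where $|f_\tau|\le1$.*

*Proof.* Otherwise, take a sequence of counterexamples with $|c|\to\infty$ along which the parameters, points and values converge to $\tau$, $y$ and $\eta$. Then $cw\to P_\tau(y)-\eta$, so $y\in D$. Fix $\nu$ interior to $\sigma$. It is tangent to $D$ and transverse to $\partial Y$.

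Suppose $y$ is a smooth point of $D$. Then $w$, and in (b) also $w|_{\partial Y}$, is a submersion at $y$. Since $f_\tau/c\to-w$ in $C^1$, this is a contradiction.

Suppose $P_\tau(y)\neq\eta$. Take a chart coordinate $x_1$ vanishing at $y$, and the two real vector fields that scale and rotate $x_1$. They vanish at $y$, so the derivatives of $f_\tau$ along them tend to $\eta-P_\tau(y)$ and $i(\eta-P_\tau(y))$. In (b), we make these fields tangent to $\partial Y$ by adding multiples of $\nu$ that tend to zero. This does not change the limits. Again we have a contradiction.

In the remaining case, $y\in\operatorname{Sing}D$ and $P_\tau(y)=\eta$. This is impossible in (b), where $|P_\tau(y)|=\sqrt r>1$. In (a), $y$ lies on a leg and has $|z|=1$. There $f_\tau$ is holomorphic and $z\,\partial_zf_\tau\to\gamma_a\eta\ne0$. ∎

Put $T=Y\cap\{|f|\le1\}$. Define $\nu_i\in N_{\mathbb Q}$ by
$$m_0(\nu_i)=\gamma_im_i(\nu_i)=\gamma_{i+1}m_{i+1}(\nu_i)=1.$$

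**Lemma 2.** *$T$ is a deformation retract of $Y$.*

*Proof.* The functions $\nu_if-f$ and $\nu_i\rho-2\rho$ do not depend on $c$. They vanish wherever all $z_j$ with $j\ne i,i+1$ vanish. So a fixed neighbourhood of $D\cap Y$ is covered by open sets on each of which, for some $i$, both have modulus less than $1$. Outside this neighbourhood, take $\nu$ interior to $\Delta$. There $\nu f-f$ is bounded, while $|f|\to\infty$ as $|c|\to\infty$.

A partition of unity now gives a vector field on $Y\cap\{|f|\ge1\}$ that increases $|f|$ and points outwards along $\partial Y$. Its backward flow gives the retraction. ∎

The next lemma is needed only to compare our pair with the Milnor fibre of the germ.

**Lemma 3.** *Suppose $\gamma_jm_j(\nu_i)\ge1$ for all $i,j$. For a diagonal quotient this means $\sum1/p_i\le1$. Then $f$ has no critical point in $T\setminus Y_0$, and $Z_0\setminus Y_0$ is transverse to all level sets of $\rho$. Consequently $(Z_\eta)_{|\eta|=1}$ is the Milnor fibration of the germ of $f$ at $0\in X$, pulled back to $\widetilde X$.*

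*Proof.* Put $y_0=-cw$ and $y_j=z_j^{\gamma_j}$. The vector $y=(y_0,\dots,y_r)$ is bounded on $T$, uniformly in $c$, and is nonzero outside $Y_0$.

Let $J\subset\{1,\dots,r\}$ be contained in no pair $\{i,i+1\}$. Then $\sum_{j\in J}\gamma_jm_j$ is interior to $\sigma^\vee$. So for some $i$ it equals $\alpha m_0+\alpha'\gamma_im_i+\alpha''\gamma_{i+1}m_{i+1}$ with $\alpha>0$ and $\alpha',\alpha''\ge0$. Evaluating on $\nu_i$ gives $\alpha+\alpha'+\alpha''\ge|J|$. Therefore
$$\prod_{j\in J}|y_j|\le \mathrm{const}\cdot|c|^{-\alpha}\|y\|^{|J|}\quad\text{on }T.$$
Fix a small $\varepsilon>0$. For large $|c|$ it follows that each point of $T\setminus Y_0$ has an index $i$ with $|y_j|\le\varepsilon\|y\|$ for all $j\notin\{0,i,i+1\}$.

Since $m_0,m_i,m_{i+1}$ are independent, the linear form $\nu\mapsto\nu f$ at this point has norm at least a fixed positive multiple of $\|y\|$. So the point is not critical. If $f=0$ there, then $\nu_if=O(\varepsilon\|y\|)$. Hence some $\nu=\nu_i+O(\varepsilon)$ is tangent to $Z_0$. This vector increases $\rho$, because $\nu_i$ is interior to $\sigma$.

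By Lemma 1(b), $f$ is thus a fibration over the punctured unit disc. For any $\varepsilon'>0$ and all sufficiently small $\eta$, the part $Z_\eta\cap\{\rho\ge\varepsilon'\}$ is a collar. This gives the last assertion, since the choice of function defining the Milnor ball is immaterial [L, §2]. ∎

## 3. Homology and the Seifert form

This section applies in both cases. Lemmas 1–3 concern only $Y\setminus Y_0$. This set does not depend on the resolution, since $X\setminus\{0\}$ has only transversal Du Val singularities. For non-diagonal groups the three lemmas are checked in §6.

By Lemma 1, $T$ is a compact manifold with corners. Its boundary is the union of the bundle $\bigcup_{|\eta|=1}Z_\eta$ and a copy of $\partial Z\times(\text{disc})$. By Lemma 2, $\Lambda=H_3(T,Z)$. Parallel transport carries $x\in\Lambda$ to $x_\theta\in H_3(T,Z_{e^{i\theta}})$. Define
$$Mx=x_{2\pi},\qquad S(x,y)=\pm\, x_\theta\cdot y\in\mathbb Z\quad(0<\theta<2\pi).$$
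The intersection of 3-chains in $T$ is skew-symmetric. As $\theta$ crosses $0$, the number $x_\theta\cdot y$ jumps by the intersection number of the boundaries in $Z$, up to a universal sign. So, as in the classical case [AGV, §2], we can fix the sign in the definition of $S$ so that
$$S(x,y)+S(y,x)=-\langle x,y\rangle,\qquad S(x,y)=-S(y,Mx).\tag{4}$$

**Lemma 4.** *Let $g$ be the number of compact exceptional divisors. Then Theorem A(1) holds, and*
$$\operatorname{rk}\Lambda=2g+e(Z)-e(Y),$$
*where $e$ is the Euler characteristic. The subgroup $\Lambda\subset H_2(Z)$, together with $S$ and $M$, is independent of the crepant resolution.*

*Proof.* We have $Y\simeq Y_0$, and $Y_0$ is compact of complex dimension at most $2$. So $H_k(Y)=0$ for $k>4$, and $H_4(Y)$ and $H^4(Y)$ are free of rank $g$. In particular $H_3(Y)$ is torsion-free.

Moreover $b_3(Y)=0$. In case (Q) this is part of the McKay correspondence [IR]. In case (T) it follows from the standard values $b_1=0$, $b_2=g+\ell-3$ and $e(Y)=2g-2+\ell$. Hence $H_3(Y)=0$.

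The interior of $W=h(Z)$ is a Stein surface. By [Nar], $H_k(W)=0$ for $k>2$ and $H_2(W)$ is torsion-free. The map $Z\to W$ contracts trees of rational curves. So $H_k(Z)=0$ for $k>2$, and there is an exact sequence of free groups
$$0\to\bigoplus_{E\text{ exceptional}}\mathbb Z[E]\to H_2(Z)\to H_2(W)\to0.\tag{5}$$
The sequence of the pair now shows that $H_k(Y,Z)=0$ for $k>4$, that $H_4(Y,Z)\cong\mathbb Z^g$, and that $\Lambda\subset H_2(Z)$ is free.

Divide $\partial T$ according to the sign of $\operatorname{Re}f$. The two halves retract onto $Z_1$ and $Z_{-1}$. Lefschetz duality gives $H_k(T,Z_1)\cong H^{6-k}(T,Z_{-1})$. This determines the groups for $k\le2$, and the rank formula follows.

Finally, two crepant resolutions are isomorphic outside finitely many curves in $Y_0$. By general position, 3-chains can be moved off these curves. This proves the independence. ∎

**Lemma 5.** *Suppose $\operatorname{rk}\Lambda=2+\sum_a(\gamma_a-1)$, and classes $o,\delta,s_{a,j}\in\Lambda$ satisfy (1) and (2). Then Theorem A(2) holds.*

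*Proof.* By (4), $S(s_{a,j},o)=-S(o,s_{a,j+1})=[j=0]$. Consider the matrix of $S$ on the proposed basis. The only nonzero entries in the row and column of $\delta$ are $S(\delta,o)=1$ and $S(o,\delta)=-1$. The block of the $s_{a,j}$ with $1\le j<\gamma_a$ is unitriangular. So the determinant is $1$.

The classes therefore span a subgroup of finite index. Since $S$ is integral on $\Lambda$, the square of this index divides $1$.

As $S$ is unimodular, $Mo$ is determined by $S(y,Mo)=-S(o,y)$. The expression in (3) satisfies this for $y=o$ and for all $y=s_{a,j}$. ∎

**Passing to a quotient.** Suppose a finite group $\Gamma$ acts on one of our manifolds $Y'$, preserving $f$, and $Y$ is a crepant resolution of $Y'/\Gamma$. Write $\pi:Z'\to Z'/\Gamma$ for the quotient map. For $x\in H_2(Z'/\Gamma;\mathbb Q)$, let $h^!x\in H_2(Z;\mathbb Q)$ be its unique lift orthogonal to the contracted curves.

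The points of $Y'$ with nontrivial stabiliser form complex curves. We move a relative 3-cycle off these curves and take its image in $Y$. This defines $\pi_\#:\Lambda'\to\Lambda$. On boundaries it equals $h^!\pi_*$, so it is well defined and commutes with $M$. Counting intersections in the covering gives
$$S(\pi_\#x,\pi_\#y)=\sum_{\kappa\in\Gamma}S(x,\kappa y).\tag{6}$$

## 4. Proof of Theorem A in the toric case

By Lemma 4, this case includes diagonal quotients with arbitrary crepant resolutions.

### 4.1. The rank

Put $t=1/c$. The surface $Z$ is a nearby fibre of the proper family $\{w=t(P_0-1)\}$ in $Y$, whose central fibre is $D\cap Y$. By the specialisation formula for nearby cycles (see [D, Chapter 4]), $e(Z)$ is the Euler integral over $D\cap Y$ of the Euler characteristics of the local Milnor fibres. The boundary $\partial Y$ is transverse to the strata and does not change these local numbers. There are three kinds of points.

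* At smooth points of $D$ the local number is $1$. They contribute $0$, because each component of the smooth locus has a free action of a compact torus.
* At singular points with $P_0\ne1$, the local fibre is homotopy equivalent to a circle or a 2-torus. They contribute $0$.
* The leg $a$ has $\gamma_a$ points with $P_0=1$. In suitable local coordinates the family there is $u'v=tz'$, and the local fibre is contractible. Each such point contributes $1$.

Thus $e(Z)=\sum_a\gamma_a$. Lemma 4 gives $\operatorname{rk}\Lambda=2+\sum_a(\gamma_a-1)$.

By Lemma 1 and Ehresmann's theorem, $T$ and its boundary fibration are unchanged up to diffeomorphism when $c$ and $\tau$ vary. **From now on we take $c>0$ and replace $f$ by $f_1$.** Then $f=-cw$ wherever all $|z_i|\le\frac12$. Near the leg $a$ we have
$$f=Q(z)-cuvz,\qquad Q(z)=\beta(|z|)z^{\gamma_a}.$$

### 4.2. The torus and the arms

Let $\mathbb T$ be the compact 2-torus preserving $w$, with a fixed orientation. The subset $\{w=-t,\ |z_i|\le\frac12\text{ for all }i\}$ of $Z$ is the product of $\mathbb T$ with a convex polygon. So all $\mathbb T$-orbits in it have the same class $\delta\in H_2(Z)$.

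Fix a leg $a$ and write $\gamma=\gamma_a$. For $|\eta|=1$ and a path $\alpha$ in the annulus $\frac14\le|z|\le1$, put
$$B_a(\alpha,\eta)=\big\{(u,v,z):\ z\in\alpha,\ |u|=|v|,\ cuvz\in[0,1]\cdot(Q(z)-\eta)\big\}.$$
This chain lies within distance $O(\sqrt t)$ of the leg, so chains on different legs are disjoint. It lies in $T$, because the values of $f$ on it are convex combinations of $Q(z)$ and $\eta$.

The fibre over $z\in\alpha$ is a disc in the plane
$$v=e^{i\psi}\bar u,\qquad \psi=\arg\frac{Q(z)-\eta}{z}.\tag{7}$$
The boundary of this disc lies in $Z_\eta$, and the disc shrinks to a point when $z^\gamma=\eta$.

Orient the chain by $\alpha$ and the coordinate $u$. Over the counterclockwise circle $|z|=\frac13$, with $\eta=1$, its boundary is a $\mathbb T$-orbit. Interchanging $u$ and $v$ reverses the orientation. We name $u$ and $v$ so that this boundary has class $+\delta$.

Choose a smooth arc $\alpha_1$ from $1$ to $e^{2\pi i/\gamma}$ along which $\arg z$ increases from $0$ to $2\pi/\gamma$ with positive derivative. Let its interior lie in $\frac34<|z|<1$, and let it be transverse to the unit circle. Put $\alpha_j=e^{2\pi i(j-1)/\gamma}\alpha_1$. Define $s_{a,j}\in\Lambda$ to be the class of $B_a(\alpha_j,1)$. For $\gamma\ge2$, its boundary is the usual matching sphere of a conic fibration. This sphere is embedded and has square $-2$.

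The loop $\sum_j\alpha_j$ is homotopic in the annulus to the circle $|z|=\frac13$, so $\sum_js_{a,j}=\delta$. The transported class $(s_{a,j})_\theta$ is represented by $B_a(e^{i\theta/\gamma}\alpha_j,e^{i\theta})$. This proves (1).

Now let $\eta\ne\eta'$, and let $\alpha$ and $\alpha'$ cross transversally at a point with $|z|<1$. Since $|Q(z)|<1$, the angles $\psi$ and $\psi'$ in (7) are different. The two discs therefore meet only at their centres. The sign of this intersection is that of the real-linear map $u\mapsto(e^{i\psi}-e^{i\psi'})\bar u$, which is always negative. Hence
$$B_a(\alpha,\eta)\cdot B_a(\alpha',\eta')=\pm\,\alpha\cdot\alpha'\tag{8}$$
with a universal sign.

A small positive rotation of $\alpha_j$ has intersection number $\pm([k=j]-[k=j+1])$ with $\alpha_k$. For $\gamma=1$ this is zero. For $\gamma\geq2$ the sign is fixed by (4), which gives $S(s_{a,j},s_{a,j})=1$. This proves the last formula in (2).

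### 4.3. The central surface

Let $\Omega$ be the invariant holomorphic 2-form on $\{w=-t\}\cong(\mathbb C^*)^2$ that equals $\pm\, d\log x_1\wedge d\log x_2$ in each chart $(x_1,x_2,x_3)$. A real surface on which $\operatorname{Im}\Omega$ is an area form is oriented and totally real.

*A pair of pants.* Identify $(\mathbb C^*)^3/\mathbb C^*$ with $\{|\zeta_1\zeta_2\zeta_3|=1\}/S^1$. The formulas
$$x_1=-\zeta_2\bar\zeta_3,\qquad x_2=-\zeta_3\bar\zeta_1,\qquad x_3=-\zeta_1\bar\zeta_2\tag{9}$$
define a diffeomorphism from this space onto $\{x_1x_2x_3=-1\}$. Substitution gives
$$\operatorname{Im}(d\log x_1\wedge d\log x_2)=\sum_k d\log|\zeta_k|\wedge d\arg\zeta_k.$$
The right side is the flat Kähler form of $(\mathbb C^*)^3/\mathbb C^*$. It is therefore an area form on the image $\Pi$ of the complex curve $\zeta_1+\zeta_2+\zeta_3=0$, which is a pair of pants.

On the end $\zeta_3\to0$ we have $|x_3|\to\infty$ and
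$$\log|x_1/x_2|-i\arg x_3=\log(1+\zeta_3/\zeta_1).$$
In logarithmic coordinates this end converges exponentially, with derivatives, to the cylinder $\{x_3>0,\ |x_1|=|x_2|\}$. The form is a constant area form on that cylinder. Using a cut-off far out, we make the three ends of $\Pi$ exactly cylindrical. We keep the area form property and the cyclic symmetry.

*Gluing.* Put the scaled copy $t^{1/3}\Pi\subset\{w=-t\}$ in the chart of each triangle. Adjacent charts are related by
$$(x_1',x_2',x_3')=(x_1x_3^{k},\ x_2x_3^{2-k},\ x_3^{-1})$$
for some integer $k$. So the two cylinders along a compact toric curve both have the form
$$\{w=-t,\ x_3>0,\ |x_1|=\sqrt t\,\varphi(x_3)\}$$
with $\varphi>0$. On every such cylinder, $\Omega=\pm i\,d\log x_3\wedge d\arg x_1$. We join the two cylinders by interpolating $\varphi$ over $\frac12\le x_3\le2$.

On each leg we stop the cylinder at $z=\frac14$ and attach the disc
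$$Z\cap\{z\in[\tfrac14,1],\ |u|=|v|\}.$$
For small $t$ the pieces lie in thin neighbourhoods of the vertices and edges of the graph formed by the nonnegative real parts of the toric curves. The result is a connected, embedded, closed surface $\Sigma\subset Z$. It consists of $2g-2+\ell$ pairs of pants and $\ell$ discs, so $e(\Sigma)=2-2g$.

*Self-intersection.* Near $\Sigma$, the surface $Z$ is a complex submanifold except over the parts $\frac12\le|z|\le\frac34$ of the legs. There we use $(z,u)$ as complex coordinates. This extends the complex structure, and it extends $\Omega$ as $\pm\, d\log z\wedge d\log u$.

Then $\operatorname{Im}\Omega$ is an area form on $\Sigma$ away from the centres of the $\ell$ discs. Near each centre, $(u,v)$ are holomorphic coordinates on $Z$ and $\Sigma=\{v=-\bar u\}$. So $\Sigma$ is totally real and orientable, of genus $g$. Its normal bundle is its tangent bundle with the opposite orientation. Hence $\langle\Sigma,\Sigma\rangle=2g-2$.

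*A bounding chain.* Put
$$U=\{|w|\le t,\ |z_i|\le\tfrac14\text{ for all }i\}\subset T.$$
Cut $\Sigma$ along the circles $x_3=1$ on the compact curves and $z=\frac14$ on the legs. Cap each circle by scaling the two normal coordinates to zero. Each capped pair of pants is a cycle in the intersection of $U$ with one chart. This intersection is star-shaped, since it is defined by upper bounds on monomials. So the cycle bounds there.

Consequently $\Sigma$ bounds the sum of a chain in $U$ and the chains $\pm B_a([\frac14,1],1)$. Let $o\in\Lambda$ be the class of this sum. By (4), $S(o,o)=1-g$.

To compute $S(o,s_{a,j})$, transport $s_{a,j}$ through a small negative angle. Its chain misses $U$. Its arc crosses $[\frac14,1]$ once if $j=1$, and not at all otherwise. By (8),
$$S(o,s_{a,j})=\epsilon_a[j=1],\qquad\epsilon_a=\pm1.$$
Summing over $j$ gives $\epsilon_a=S(o,\delta)$, which does not depend on $a$. Orient $\Sigma$ so that this number is $-1$. This proves (2), and Lemma 5 gives Theorem A(2).

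Finally, $\Sigma$ and the spheres with $1\le j<\gamma_a$ meet only over common endpoints of their paths. The paths leave such an endpoint in different directions. So the tangent planes of the surfaces have the form $v=e^{i\psi}\bar u$ with different $\psi$, and they are transverse. This proves Theorem A(3). ∎

## 5. Proof of Theorem B

We first recall the classes of [ET2]. Let $V$ be the Milnor fibre in $\mathbb C^3$ and let $\pi:V\to W=V/G$ be the quotient map. Lemmas 1 and 3 apply simultaneously upstairs and downstairs. So we may work with $f_1$ and its pull-back to $\mathbb C^3$.

The basis $\delta_0,\delta_1,\delta^i_j$ of $H_2(V)$ is as follows. The class $\delta_0$ is the torus. As in the proof of [ET2, Lemma 7], the $\delta^i_j$ form the standard $A_{p_i-1}$-chain along the $x_i$-axis. They are the spheres over arcs joining consecutive points of $V$ on that axis. Thus $\delta_0$ and $\delta^i_j$ are the classes $\delta$ and $s_{i,j}$ of §4.2 for the trivial group. About $\delta_1$ we use only that it completes a basis. By Theorem A, this means $S(\delta_1,\delta_0)=\pm1$.

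Over the point $z_i=e^{2\pi \sqrt{-1}(j-1)/\gamma_i}$ of the $i$-th axis, $Z$ contains a chain of exceptional curves $E^i_{j,1},\dots,E^i_{j,n_i-1}$. If $q_0,\dots,q_{n_i}$ are the consecutive lattice points of $\Delta_i$, then $E^i_{j,l}$ lies in the toric divisor of $q_l$. There are two directions in which to number the $q_l$.

The classes $\lambda^i_{j,k}$, for $0\le k<n_i$, are the Weyl orbit of the first fundamental weight of this chain. They are the elements of its rational span characterised by
$$\langle\lambda^i_{j,k},E^i_{j,l}\rangle=[l=k]-[l=k+1].\tag{10}$$
For $n_i=1$ they are zero. The Ebeling–Takahashi classes are
$$\widehat\delta_0=\tfrac1{|G|}h^!\pi_*\delta_0,\qquad\widehat\delta_1=h^!\pi_*\delta_1,\qquad\widehat\delta^i_{j,k}=\tfrac1{n_i}h^!\pi_*\delta^i_j+\lambda^i_{j,k}-\lambda^i_{j+1,k},$$
where $1\le j<\gamma_i$ and $0\le k<n_i$.

**The torus.** The group $G$ acts freely on the torus $\delta_0$, and the quotient is a $\mathbb T$-orbit. Orient $\mathbb T$ compatibly. Then $\widehat\delta_0=\delta$.

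**The arms.** Let $a=[q_k,q_{k+1}]\subset\Delta_i$. Near the $i$-th axis, the part of $W$ over $\alpha_j$ is a family of annuli that degenerate to nodes at the two ends. It retracts onto the sphere $\delta^i_j/K_i$. The image of the sphere $s_{a,j}$ consists of one core circle in each annulus, with the same orientation. So it maps onto $\delta^i_j/K_i$ with degree one. The map $\delta^i_j\to\delta^i_j/K_i$ has degree $n_i$. Hence
$$h_*s_{a,j}=\tfrac1{n_i}\pi_*\delta^i_j.$$

The sphere $s_{a,j}$ meets only the toric divisors $\{u=0\}$ and $\{v=0\}$, which are those of $q_k$ and $q_{k+1}$. It meets them at its two poles. By (7), the two intersection signs at each pole are opposite. Both signs change on passing from one pole to the other.

The circle action $(e^{i\theta}u,e^{-i\theta}v,z)$ has cocharacter $\pm(q_{k+1}-q_k)$. The orientation convention of §4.2 selects the same cocharacter for all $k$. We can therefore make the following choice for all $k$ at once.

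> *Number $\Delta_i$ so that, at its initial pole, $s_{a,j}$ meets the divisor of $q_k$ positively and the divisor of $q_{k+1}$ negatively.*

By (10), $s_{a,j}$ and $\widehat\delta^i_{j,k}$ then have the same intersection numbers with all exceptional curves. They also have the same image in $H_2(W;\mathbb Q)$. Therefore $\widehat\delta^i_{j,k}=s_{a,j}$.

**The centre.** We have $\widehat\delta_1=\pi_\#\delta_1\in\Lambda$. By (6),
$$|G|\,S(\widehat\delta_1,\delta)=S(\pi_\#\delta_1,\pi_\#\delta_0)=|G|\,S(\delta_1,\delta_0)=\pm|G|.$$
For any $x\in\Lambda$, the number $S(x,\delta)$ is the coefficient of $o$ in $x$. So $\widehat\delta_1$ can replace $o$ in the basis of Theorem A. This proves the conjecture.

**The opposite direction.** By (10), reversing the numbering replaces $\lambda^i_{j,k}$ by $-\lambda^i_{j,n_i-1-k}$. The arm classes then become, in another order,
$$s_{a,j}-2(\lambda^i_{j,k}-\lambda^i_{j+1,k}).$$
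By (5), the exceptional curves span a primitive subgroup of $H_2(Z)$. Each $\lambda^i_{j,k}$ has order $n_i$ modulo the integral span of its chain. So these classes are not integral when $n_i\ge3$. ∎

## 6. Non-diagonal groups

### 6.1. The group and its resolution

The cubic part of $f$ is $C=\sum a_ix_i^3-cx_1x_2x_3$, with $a_i\in\{0,1\}$. Its Hessian determinant satisfies
$$\operatorname{Hess}C+6c^2C=(216a_1a_2a_3-8c^3)\,x_1x_2x_3.$$
So for $|c|>3$ the group $G\subset\mathrm{SL}_3(\mathbb C)$ preserves $x_1x_2x_3$. Its elements are therefore monomial matrices whose nonzero entries have product $1$. Their permutations are then even.

Suppose $G$ is not diagonal. Then $p_1=p_2=p_3=p$, and $\Gamma=G/A$ has order $3$. After multiplying the coordinates by $p$-th roots of unity, which changes only the argument of $c$, the group $G$ contains the cyclic permutation $\phi$.

Let $\widetilde X_A$ be the $A$-Hilbert scheme. It is a toric crepant resolution of $\mathbb C^3/A$ [Nak], and $\phi$ acts on it by a rotation of the triangulated triangle $\Delta$. There are $|A|=2g_A-2+3n$ small triangles. The fixed locus $F$ of $\phi$ lies in the invariant torus orbits. There are two cases.

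* **Case I: $3$ divides $|A|$.** The barycentre of $\Delta$ is a vertex of the triangulation. The invariant orbits form $\mathbb C\times(\mathbb C^*)^2$, with first coordinate $w$. The locus $F$ consists of three lines $\mathbb C\times\{\mathrm{pt}\}$.
* **Case II: $3$ does not divide $|A|$.** There is one invariant triangle, and $\phi$ permutes the coordinates of its chart cyclically. The locus $F$ is the diagonal line in this chart.

The quotient $\widetilde X_A/\Gamma$ has transversal $A_2$-singularities along $F$. Resolving them gives a crepant resolution of $\mathbb C^3/G$, as in [I].

Lemmas 1–3 descend to this resolution. Since $F\cap D\subset Y_0$, the set $F\cap T$ is close to $Y_0$. So it misses $\partial Y$, and $f_\tau$ is holomorphic near it. An invariant submersion at a point of $F$ is a submersion along $F$, and therefore lifts to a submersion on the resolution. In Lemma 2 we can use the barycentre as the vector field near $F$ and average over $\Gamma$ elsewhere. The resulting field lifts. In Lemma 3, $Z_0\setminus Y_0$ misses $F$, because an isolated fixed point would be a critical point of $\rho|_{Z_0}$.

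By Lemma 4 it suffices to treat this resolution. We again take $c>0$ and use $f_1$. Then $Z_A\cap F=F\cap\{w=-t\}$ consists of three points in both cases.

The compact exceptional divisors correspond to the $\Gamma$-orbits of interior lattice points. Their number is $g=(g_A+2)/3$ in Case I and $g=g_A/3$ in Case II. Each point of $F$ is replaced by a chain with Euler characteristic $3$. Hence
$$e(Z)-e(Y)=\tfrac13\big(3n\gamma-|A|\big)+\tfrac83\big(3-e(F)\big).$$
By Lemma 4, $\operatorname{rk}\Lambda$ is $2+n(\gamma-1)$ in Case I and $6+n(\gamma-1)$ in Case II. These are the ranks required in Lemma 5.

### 6.2. The cycles

Carry out the construction of §4 equivariantly on $\widetilde X_A$. Denote the resulting classes by $o^A,\delta^A,s^A_{a,j}$. The group $\Gamma$ fixes $o^A$ and $\delta^A$ and permutes the legs freely. For the $n$ legs $a\subset\Delta_1$, put
$$s_{a,j}=\pi_\#s^A_{a,j},\qquad\delta=\pi_\#\delta^A,\qquad o'=\tfrac13\pi_\#o^A\in\Lambda\otimes\mathbb Q.$$
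By (6), these classes satisfy (1) and (2), except that $S(o',o')=(1-g_A)/3$.

Recall that $\Sigma$ is a sum of capped pieces, each of which bounds in $T_A$. A piece that is not $\Gamma$-invariant misses $F$. By general position it bounds in $T_A\setminus F$, so its image bounds in $T$.

**Case I.** No piece is invariant. So $\Sigma/\Gamma$ bounds in $T$, and its class $o=o'$ lies in $\Lambda$. Since $(1-g_A)/3=1-g$, Lemma 5 finishes the proof.

**Case II.** Put $\omega=e^{2\pi i/3}$. The fixed points in $Z_A$ are
$$\xi_l=-t^{1/3}\omega^{l+1}(1,1,1),\qquad l\in\mathbb Z/3.$$
The resolved quotient of the invariant chart is $\mathbb C\times\widetilde{\mathbb C^2/\Gamma}$. This identifies the three $A_2$-chains over the $\xi_l$ with one chain. Let $\lambda_k$, for $k\in\mathbb Z/3$, be the classes (10) of this chain, and let $\lambda_{l,k}$ be their copies over $\xi_l$. Then
$$\sum_k\lambda_k=0,\qquad\langle\lambda_k,\lambda_{k'}\rangle=\tfrac13-[k=k'],\qquad M\lambda_{l,k}=\lambda_{l+1,k}.$$

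Let $\Theta\subset Z_A$ be an invariant closed oriented surface. Suppose $\phi$ rotates its tangent plane at $\xi_l$ through $2\pi\epsilon_l/3$ with $\epsilon_l=\pm1$, and put $\epsilon_l=0$ if $\xi_l\notin\Theta$. We claim that, for a suitable direction of numbering of the chain,
$$\tfrac13h^!\pi_*[\Theta]+\sum_l\epsilon_l\lambda_{l,k_l}\ \in H_2(Z)\quad\text{for all }k_0,k_1,k_2.\tag{11}$$

To see this, let $\mathcal N\subset Z$ be a regular neighbourhood of the chain over $\xi_l$. The circle $(\Theta/\Gamma)\cap\partial\mathcal N$ represents $\phi^{\epsilon_l}$ in $H_1(\partial\mathcal N)=\Gamma$. The boundary map $H_2(\mathcal N,\partial\mathcal N)\to H_1(\partial\mathcal N)$ is the quotient of the weight lattice by the root lattice. All the $\lambda_k$ map to the same generator, and reversing the numbering inverts that generator. Number the chain so that the generator is $\phi$. The circle can then be filled in $\mathcal N$ by a chain of class $\epsilon_l\lambda_{k_l}$. This proves (11).

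The intersection of $U$ with the invariant chart is star-shaped. Its resolved quotient therefore has the homology of the $A_2$-chain, and a 2-cycle in it is determined homologically by its intersections with the two exceptional divisors. So a cycle obtained by the above filling inside this region bounds in $T$ whenever $\sum_l\epsilon_l\lambda_{k_l}=0$. We apply this twice.

The torus $|x_1|=|x_2|=|x_3|$ in $\{w=-t\}$ contains all three fixed points, with equal rotation angles. Replacing $\phi$ by $\phi^{-1}$ if necessary, we may assume that all $\epsilon_l=1$. We obtain classes
$$s_{\pm,j}=\tfrac13\delta+\mu^\pm_j\in\Lambda,\qquad\text{where }\ \mu^\pm_j=\sum_l\lambda_{l,\pm(l-j)},\quad j\in\mathbb Z/3.$$
They satisfy (1), and they will be the two extra arms of weight $3$.

By (9), the invariant pair of pants contains $\xi_0$ and $\xi_1$ but not $\xi_2$. These are the two poles of a rotation of a sphere, so their angles are opposite. All other pieces of $\Sigma$ are permuted freely. Hence, for some sign $\epsilon$,
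$$o=o'+\epsilon d\in\Lambda,\qquad\text{where }\ d=\lambda_{0,0}-\lambda_{1,0}.$$

It remains to compute $S$. Let $R\subset\Lambda\otimes\mathbb Q$ be spanned by the differences $\lambda_{l,k}-\lambda_{l',k}$. It contains $d$ and the $\mu_j^\pm$, and $1+M+M^2=0$ on $R$. By (4), $S(y,(1-M)x)=-\langle y,x\rangle$. Therefore
$$S(y,x)=-\tfrac13\langle y,(2+M)x\rangle\qquad(x\in R).$$
Together with (4), this shows that $R$ is $S$-orthogonal on both sides to the image of $\pi_\#$.

The intersection numbers in $R$ are
$$\langle\mu^\pm_j,\mu^\pm_k\rangle=1-3[j=k],\qquad\langle\mu^\pm_j,\mu^\mp_k\rangle=0,$$
$$\langle d,\mu_j^\pm\rangle=[j=1]-[j=0],\qquad\langle d,d\rangle=-\tfrac43.$$
They give
$$S(\mu^\pm_j,\mu^\pm_k)=[k=j]-[k=j+1],\qquad S(\mu^\pm_j,\mu^\mp_k)=0,$$
$$S(d,\mu^\pm_j)=\tfrac13-[j=1],\qquad S(d,d)=\tfrac23.$$
Hence $S(o,s_{\pm,j})=-\frac13+\epsilon\big(\frac13-[j=1]\big)$. This number is an integer, so $\epsilon=1$ and $S(o,s_{\pm,j})=-[j=1]$. Finally,
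$$S(o,o)=\tfrac{1-g_A}3+\tfrac23=1-g.$$
Thus (2) holds for all $n+2$ arms. Lemma 5 completes the proof of Theorem A. ∎

## 7. Proof of Corollary C

Let $\mathcal S_{a,1}$ be the simple quotient of $\mathcal O_{\mathcal C}$ at the $a$-th orbifold point, and put $\mathcal S_{a,j+1}=\mathcal S_{a,j}\otimes\omega_{\mathcal C}$. These sheaves and $\mathcal O_{\mathcal C}$ generate the numerical Grothendieck group. For each $a$, the sum of the $\mathcal S_{a,j}$ is the class of an ordinary point. Riemann–Roch and Serre duality give
$$\chi(\mathcal O,\mathcal O)=1-g,\qquad\chi(\mathcal O,\mathcal S_{a,j})=[j=1],\qquad\chi(\mathcal S_{a,j},\mathcal O)=-[j=0],$$
$$\chi(\mathcal S_{a,j},\mathcal S_{b,k})=[a=b]\big([k=j]-[k=j+1]\big).$$
So $o\mapsto-\mathcal O$ and $s_{a,j}\mapsto\mathcal S_{a,j}$ define a surjection that carries $S$ to $\chi$. It is injective because $S$ is unimodular. By (4) and Serre duality, it carries $M$ to $-\otimes\omega_{\mathcal C}$.

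For the last assertion, note that $S$ determines $M$ by (4). The characteristic polynomial of $M$ is
$$(x-1)^2\prod_a\frac{x^{\gamma_a}-1}{x-1},$$
which determines the weights greater than $1$. Let $m$ be the least common multiple of the weights, and put $\chi_{\mathrm{orb}}=2-2g-\sum_a(1-1/\gamma_a)$. By (1) and (3), $M^m$ fixes every $s_{a,j}$ and sends $o$ to $o+m\chi_{\mathrm{orb}}\delta$. If $k$ is the coefficient of $o$ in $y\in\Lambda$, then
$$S\big(y,(M^m-1)y\big)=-m\chi_{\mathrm{orb}}k^2.$$
The set of these values determines $\chi_{\mathrm{orb}}$, and hence $g$. ∎
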